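\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb,latexsym}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\w}{\omega}
\newcommand{\IP}{\mathbb P}
\newcommand{\A}{\mathcal A}
\newcommand{\I}{\mathcal I}
\newcommand{\J}{\mathcal J}
\newcommand{\K}{\mathcal K}
\newcommand{\U}{\mathcal U}
\newcommand{\V}{\mathcal V}
\newcommand{\W}{\mathcal W}
\newcommand{\uhr}{\upharpoonright}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\forces}{\Vdash}
\newcommand{\hot}{\mathfrak}
\newcommand{\Fin}{\mathrm{Fin}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\sm}{\operatorname{sm}}
\newcommand{\far}{\operatorname{far}}
\newcommand{\Hit}{\operatorname{Hit}}

\title[Products in iterated forcing models]{Products of Hurewicz and Menger spaces in iterated forcing models}
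\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the models obtained by iterating a definable proper poset with
countable supports. If the poset has the Laver property or preserves $P$-points,
then the Hurewicz property is preserved by products of two metrizable spaces iff
$\hot b=\w_2$, products of two metrizable Hurewicz spaces are Menger iff
$\hot d=\w_2$, and the Menger property is preserved by such products iff
$\hot r<\hot d$. For an arbitrary definable proper poset whose model satisfies
$\hot b=\hot d$, products of two metrizable Hurewicz spaces are Menger iff there is
no $\lambda'$-set of size $\hot b$. The proofs rest on one covering principle which
holds in all of these models.
\end{abstract}

\maketitle

\section{Introduction}

A space $X$ is \emph{Menger} if, given open covers $\U_n$, $n\in\w$, of $X$, one can
choose finite families $\V_n\subset\U_n$ so that each point of $X$ lies in some
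$\bigcup\V_n$. It is \emph{Hurewicz} if the choice can be made so that each point
lies in $\bigcup\V_n$ for all but finitely many $n$. Both notions generalize
$\sigma$-compactness, and they are central in the theory of selection principles
founded in \cite{COC2,Sch96}.

Whether products of metrizable spaces inherit these properties depends on the model
of set theory. On the negative side, CH gives a Hurewicz set of reals with a
non-Menger square \cite[Theorem~2.12]{COC2}, and $\hot d\leq\hot r$ gives two Menger
sets of reals with a non-Menger product \cite[Theorem~2.1]{SzeTsaZdo21}. On the
positive side, Repov\v{s} and Zdomskyy \cite{RepZdo17} showed that in the Laver model
the product of two metrizable Hurewicz spaces is Menger. Later it was proved that in
this model such a product is Hurewicz \cite{Zdo20}, and that the product of a
Hurewicz and a Menger metrizable space is Menger \cite{RepZdo25}. In the Miller model
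the Menger property is productive for metrizable spaces \cite{Zdo18}, while the
Hurewicz property is not \cite{RepZdo19}.

Each of these results about the Laver and Miller models comes from an analysis of
one particular poset. In \cite{RepZdo17} the authors suggested that they were seeing
a general effect of forcing with fusion, and asked for the reason behind it. In this
article we offer an answer. We isolate a principle which holds no matter which
definable proper poset is iterated, and we use it to read off the behaviour of
products from cardinal characteristics.

By a \emph{candidate} we mean a countable transitive model of ZFC without the power
set axiom in which $\beth_\w$ exists. Let $\IP$ be a poset with a largest element
whose underlying set and order are analytic subsets of $\w^\w$ and $(\w^\w)^2$. We
call $\IP$ \emph{tame} if the following holds in every generic extension: for every
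candidate $M$ containing the code of $\IP$ and every $p\in\IP\cap M$, some $q\leq p$
forces that the trace of the generic filter on $M$ is $\IP^M$-generic over $M$. This
is the transitive form \cite{Kel06} of Shelah's non-elementary properness
\cite{She04}. The Laver, Mathias, Miller, and Sacks posets, as well as all Suslin ccc
posets, are tame, see \cite[Section~2]{Kel06}. So are the Silver and Matet posets and
the creature forcing of Blass and Shelah \cite{BlaShe87}, whose usual fusion
arguments give the effective Axiom A of \cite{Kel06}.

The \emph{$\IP$-model} is the extension of a model of CH by the countable support
iteration of $\IP$ of length $\w_2$. When we say that $\IP$ has the Laver property or
preserves $P$-points, we mean that it does so in all intermediate models. Our main
result is the following classification.

\begin{theorem}\label{main}
Let $\IP$ be a tame poset which has the Laver property or preserves $P$-points. Then
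the following hold for metrizable spaces in the $\IP$-model.
\begin{enumerate}
\item The product of any two Hurewicz spaces is Hurewicz if and only if
$\hot b=\w_2$. In this case the product of a Hurewicz space and a Menger space is
always Menger.
\item The product of any two Hurewicz spaces is Menger if and only if $\hot d=\w_2$.
\item The product of any two Menger spaces is Menger if and only if $\hot r<\hot d$.
\end{enumerate}
In the positive assertions metrizability may be replaced by the Lindel\"of property
of the product. The ``only if'' parts are true for every tame $\IP$.
\end{theorem}

The ``only if'' part of (3) is the theorem of \cite{SzeTsaZdo21} quoted above. For
the Laver and Miller posets Theorem~\ref{main} recovers the facts about Hurewicz and
Menger products quoted from \cite{RepZdo17,RepZdo19,RepZdo25,Zdo18,Zdo20}. As further
instances, the Hurewicz property is productive in the Mathias model, and the Menger
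property is productive in the Matet and Blass--Shelah models, since the last two
posets preserve $P$-points and add unbounded reals \cite{Bla89,BlaShe87}.

Some assumption on $\IP$ is needed for the positive assertions. When $\hot b=\hot d$,
the next theorem says exactly which one is needed for the conclusion of
\cite{RepZdo17}, and it shows that the structural lemma of that paper is equivalent
to its main theorem. A set $X\subset2^\w$ is a \emph{$\lambda'$-set} if every
countable $Q\subset2^\w$ is a relative $G_\delta$-subset of $X\cup Q$. Following
\cite{RepZdo17}, $X$ is \emph{weakly concentrated} if, whenever a $G_\delta$-set
$R(Q)\supset Q$ is assigned to each member $Q$ of a cofinal family of countable
subsets of $X$, some $\w_1$ of the sets $R(Q)$ cover $X$.

\begin{theorem}\label{main2}
Let $\IP$ be any tame poset, and suppose that $\hot b=\hot d$ in the $\IP$-model.
Then the following are equivalent in this model.
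\begin{enumerate}
\item The product of any two metrizable Hurewicz spaces is Menger.
\item There is no $\lambda'$-set of size $\hot b$.
\item For every $h:\w\to\w\setminus\{0\}$ there is a family of fewer than $\hot b$
functions such that each $x\in\prod_nh(n)$ agrees infinitely often with one of them.
\item $\hot b>\w_1$ and every Hurewicz subspace of $2^\w$ is weakly concentrated.
\end{enumerate}
\end{theorem}

Thus, once dominating reals are added, the only obstacle to the theorem of
\cite{RepZdo17} is the addition of bounded eventually different reals. We do not know
exact criteria for the three product statements of Theorem~\ref{main} which would
apply to all tame posets.

The principle $(\star)$ behind both theorems is stated in Definition~\ref{star}. Its
form is taken from the game version of the Covering Property Axiom of Ciesielski and
Pawlikowski \cite{CiePaw04} and from Zapletal's axioms $\mathrm{CPA}(I)$
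\cite{Zap08}. Unlike these axioms, and like the parametrized diamonds of
\cite{MooHruDza04}, it does not mention the poset. It allows us to approximate an
arbitrary $\w_2$-complete ideal by analytic families, to which Borel determinacy
applies. The resulting winning strategies take over the role of the trees of limit
points which were previously extracted from the Laver and Miller conditions. No large
cardinals are used.

We take for granted the basic theory of countable support iterations of proper
posets \cite{BarJud95,Gol93} and of cardinal characteristics \cite{Bla10}.

\section{Proof of Theorem~\ref{main}}

We begin with the principle on which everything else depends.

\begin{definition}\label{star}
Let $T,Z$ be uncountable Polish spaces and let $B\subset T\times Z$ be Borel. A
\emph{cover} is a set $T_0\subset T$ of size at most $\w_1$ such that the sections
$B_t$, $t\in T_0$, cover $Z$. A set $A\subset T$ is \emph{unavoidable} if it meets
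every cover. The game $\Gamma(B)$ has $\w_1$ rounds. In round $\xi$ player I plays an
unavoidable $\boldsymbol\Sigma^1_2$ set $A_\xi$, and II picks $t_\xi\in A_\xi$.
Player I wins if II cannot move or if $\{t_\xi:\xi<\w_1\}$ is a cover.

We denote by $(\star)$ the statement that II has no winning strategy in any of the
games $\Gamma(B)$.
\end{definition}

Fix a tame $\IP$, and let $\la\IP_\alpha:\alpha\leq\w_2\ra$ be its countable support
iteration. For a generic filter $G$ we write $G_\alpha$ for its restriction to
$\IP_\alpha$ and $G(\alpha)$ for the filter it induces on the $\alpha$th iterand.
Recall that a condition belongs to $G$ iff for each $\alpha$ its $\alpha$th
coordinate is evaluated into $G(\alpha)$. All candidates are assumed to contain the
code of $\IP$.

The first lemma is a version of the iteration theorems of
\cite{Gol93,JudShe88,She04}. We prove it in the form in which it will be used.

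\begin{lemma}\label{iter}
Let $M$ be a candidate, $\gamma=\w_2^M$, and $e:\gamma\to\w_2$ strictly increasing.
For every $q\in\IP_\gamma^M$, some $r\in\IP_{\w_2}$ forces that there is a
$\IP^M_\gamma$-generic filter $H$ over $M$ such that $q\in H$ and
$H(\eta)\subset G(e(\eta))$ for all $\eta<\gamma$.
\end{lemma}

\begin{proof}
Put $\xi^*=\sup\{e(\eta)+1:\eta<\xi\}$ for $\xi\leq\gamma$. Call $H$
\emph{$\xi$-good} if it is $\IP^M_\xi$-generic over $M$ and
$H(\eta)\subset G(e(\eta))$ for all $\eta<\xi$. We prove the following by induction
on $\zeta\leq\gamma$; the lemma is the case $\xi=0$, $\zeta=\gamma$.
\begin{quote}
Let $\xi\leq\zeta$, and let $r\in\IP_{\xi^*}$ force that $\dot H$ is $\xi$-good,
$\dot q\in\IP^M_\zeta$, and $\dot q\uhr\xi\in\dot H$. Then there are
$r'\in\IP_{\zeta^*}$ with $r'\uhr\xi^*=r$ and a name $\dot H'$ such that $r'$ forces
that $\dot H'$ is $\zeta$-good, $\dot q\in\dot H'$, and $\dot H'_\xi=\dot H$.
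\end{quote}

We may assume that $\xi<\zeta$. If $\zeta=\eta+1$, the inductive hypothesis reduces
the claim to the case $\xi=\eta$. Extend $r$ trivially up to $e(\eta)$. In
$V[G_{e(\eta)}]$ the model $M[H]$ is a candidate. Let $r'(e(\eta))$ name a condition
below $q(\eta)[H]$ which is generic over it, and let $\dot H'$ name
$H*(G(e(\eta))\cap M[H])$.

If $\zeta$ is a limit, fix $\xi=\xi_0<\xi_1<\cdots$ cofinal in $\zeta$, and list as
$\la D_n:n\in\w\ra$ the dense subsets of $\IP^M_\zeta$ which lie in $M$. Start with
$r_0=r$, $\dot H^0=\dot H$, $\dot q_0=\dot q$. Given $r_n,\dot H^n,\dot q_n$, use the
genericity of $\dot H^n$ to find a $\IP_{\xi_n^*}$-name $\dot q_{n+1}$ for an element
of $D_n$ below $\dot q_n$ whose restriction to $\xi_n$ is in $\dot H^n$. The
inductive hypothesis for $\xi_{n+1}$, applied to $\dot q_{n+1}\uhr\xi_{n+1}$, gives
$r_{n+1}$ and $\dot H^{n+1}$. Let $r'=\bigcup_nr_n$, and let $\dot H'$ name the filter
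generated by the $\dot q_n$. Below $r'$ this filter is generic over $M$, and
$H'_{\xi_n}\subset H^n$ because $q_m\uhr\xi_n\in H^n$ for all $m\geq n$. Both filters
in this inclusion are generic, so they are equal. Hence $H'$ is $\zeta$-good.
\end{proof}

In the next lemma $\theta>\beth_\w$ is a sufficiently large regular cardinal.

\begin{lemma}\label{defin}
Let $B\subset\w^\w\times\w^\w$ be Borel, $p\in\IP_{\w_2}$, and $\dot z$ a
$\IP_{\w_2}$-name for an element of $\w^\w$. Let $N\prec H(\theta)$ be countable and
contain $p$, $\dot z$, and the codes of $\IP$ and $B$. Then there is a
$\boldsymbol\Sigma^1_2$ set $A\subset\w^\w$ such that
\begin{enumerate}
\item if some $N$-generic $q\leq p$ forces $\dot z\in B_t$, then $t\in A$;
\item if $t\in A$, then some extension of $p$ forces $\dot z\in B_t$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\pi:\bar N\to N$ be the inverse of the transitive collapse, and let
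$\delta,\bar\IP,\bar p,\bar z$ be the preimages of $\w_2,\IP_{\w_2},p,\dot z$. Put $t$
into $A$ iff there are a candidate $M$ containing $t$, an elementary embedding
$j:\bar N\to M$ with $j\in M$, and $q\in j(\bar\IP)$, such that $M$ satisfies:
\begin{quote}
$q\leq j(\bar p)$, $q\forces j(\bar z)\in B_t$, and $j[D]$ is predense below $q$ for
every dense $D\subset\bar\IP$ in $\bar N$.
\end{quote}
This asserts the existence of a real coding a well-founded structure with an
arithmetical property. So $A$ is $\Sigma^1_2$ in a real coding $\bar N$ together with
$\bar p$ and $\bar z$.

For (1), take a countable $N'\prec H(\theta)$ containing $N,q,t$, and let $c:N'\to M$
be its collapse. Then $M$, $j=c\circ\pi=c(\pi)$, and $c(q)$ witness that $t\in A$.

For (2), let $M,j,q$ be witnesses for $t$. The ordinal $j(\delta)$ is the disjoint
union of $j[\delta]$ and the intervals
$[\sup_{\eta<\xi}(j(\eta)+1),j(\xi))$, $\xi\leq\delta$. If such an interval is
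nonempty, then $\xi$ has uncountable cofinality in $\bar N$. In that case $\pi(\xi)$
has uncountable cofinality, and so $[\sup_{\eta<\xi}(\pi(\eta)+1),\pi(\xi))$ is
uncountable. Consequently there is a strictly increasing $e:j(\delta)\to\w_2$ with
$e(j(\xi))=\pi(\xi)$ for all $\xi<\delta$. Take $r$ from Lemma~\ref{iter}, a generic
$G\ni r$, and $H\in V[G]$ as in that lemma. The set $K=j^{-1}[H]$ contains $\bar p$
and meets every dense subset of $\bar\IP$ lying in $\bar N$.

We claim that for all $\xi\leq\delta$,
\begin{equation}\label{agree}
\pi(s)\uhr\pi(\xi)\in G_{\pi(\xi)}\quad\text{for every }s\in K.
\end{equation}
First note that (\ref{agree}) for $\xi$ implies $\pi(\tau)[G]=j(\tau)[H]$ for every
$\bar\IP_\xi$-name $\tau\in\bar N$ for a real. Indeed, for each $n$ there is $s\in K$
such that $s\uhr\xi$ decides $\tau\uhr n$, and both $\pi$ and $j$ are elementary. If
$\xi<\delta$ and $s\in K$, we may take $\tau=s(\xi)$ and get
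\[
\pi(s)(\pi(\xi))[G]=j(s)(j(\xi))[H]\in H(j(\xi))\subset G(\pi(\xi)).
\]
Since the support of $\pi(s)$ is contained in $\pi[\delta]$, the claim follows by
induction on $\xi$.

For $\xi=\delta$ we obtain $p\in G$ and $\dot z[G]=j(\bar z)[H]$. This real is in
$B_t$ because $q\in H$. Hence some condition in $G$ below $p$ forces $\dot z\in B_t$.
\end{proof}

\begin{proposition}\label{key}
If $\IP$ is tame, then $(\star)$ holds in the $\IP$-model.
\end{proposition}

\begin{proof}
Using Borel isomorphisms we may assume that $T=Z=\w^\w$. In $V[G]$, let $\tau$ be a
strategy for II in $\Gamma(B)$ which always provides a legal move. We let I play
codes of $\boldsymbol\Sigma^1_2$ sets. The iteration is proper and $\w_2$-cc, and CH
holds in the intermediate models. So the usual closing-off argument
(see \cite[Lemma~5.10]{BlaShe87}) yields $\alpha<\w_2$ of cofinality $\w_1$ such that
$V'=V[G_\alpha]$ contains a code of $B$ and has the following properties:
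\begin{itemize}
\item the set $\mathsf U$ of codes in $V'$ which define unavoidable sets in $V[G]$ is
an element of $V'$;
\item every other $\boldsymbol\Sigma^1_2$ set coded in $V'$ is disjoint from some
$T_0\in V'$ which is a cover in $V[G]$;
\item the restriction of $\tau$ to those countable sequences of members of
$\mathsf U$ which lie in $V'$ is an element of $V'$.
\end{itemize}
Let I play all members of $\mathsf U$ along an enumeration of length $\w_1$ from $V'$.
The set $T_1$ of the answers of $\tau$ is in $V'$. We show that it is a cover.

Write $V[G]=V'[G']$, where $G'$ is generic for $\IP_{\w_2}$ as defined in $V'$.
Suppose that $p\in G'$ forces $\dot z\notin\bigcup_{t\in T_1}B_t$. By properness and
genericity there are $N\in V'$ as in Lemma~\ref{defin} and an $N$-generic $q\leq p$ in
$G'$. Let $A$ be given by that lemma in $V'$. By Shoenfield's theorem, membership in
$A$ is absolute between $V'$ and $V[G]$. Clause (2) gives $A\cap T_1=\emptyset$, so
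the code of $A$ is not in $\mathsf U$. Therefore $A$ misses some cover $T_0\in V'$.
But $\dot z[G']\in B_t$ for some $t\in T_0$, and this is forced by an extension of
$q$. Clause (1) now gives $t\in A$, a contradiction.
\end{proof}

We turn to the consequences of $(\star)$. For $K\subset2^\w$ and $m\in\w$ let
\[
[K]_m=\{x\in2^\w:x\uhr m=y\uhr m\text{ for some }y\in K\}.
\]
Let $\mathsf C$ be the Polish space of all functions $c$ from infinite subsets of
$\w$ into the countable set of clopen subsets of $2^\w$. In the next two lemmas
$\la\K_n:n\in\w\ra$ is a sequence of nonempty families of compact subsets of $2^\w$,
each of them compact in the Vietoris topology. For $c\in\mathsf C$ and $f\in\w^\w$
put
\[
\sm(c,f)=\{n\in\dom c: c(n)\subset[K]_{f(n)}\text{ for some }K\in\K_n\}.
\]
A \emph{scheme} is a map $\sigma:\w^{<\w}\to\bigcup_n\K_n$. For $t\in\w^\w$ we define
$\sigma*t\in\mathsf C$ by $(\sigma*t)(k)=[\sigma(t\uhr k)]_{t(k)}$, $k\in\w$.

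\begin{lemma}\label{game}
For every analytic $A\subset\mathsf C$ one of the following holds.
\begin{enumerate}
\item There is $f\in\w^\w$ such that $\sm(c,f)\neq\dom c$ for all $c\in A$.
\item There is a scheme $\sigma$ such that for each $t\in\w^\w$ some $c\in A$
satisfies $c(n_k)\subset(\sigma*t)(k)$ for all $k$, where $n_0<n_1<\cdots$ are the
elements of $\dom c$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $A$ is the range of a continuous $\psi:\w^\w\to\mathsf C$.
Consider the following game of length $\w$. In round $k$ player I plays a triple
$(n_k,K_k,d_k)$, where the $n_k$ strictly increase, $K_k\in\K_{n_k}$, and
$d_k\in\w\cup\{\mathrm{pass}\}$. Player II answers with $t_k\in\w$. Player I wins if
the integers among the $d_k$ form an infinite sequence $y$, the domain of $\psi(y)$ is
$\{n_k:k\in\w\}$, and $\psi(y)(n_k)\subset[K_k]_{t_k}$ for all $k$. The payoff set is
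Borel when the set of moves is given the discrete topology, so the game is determined
\cite[Theorem~20.5]{Kec95}. A winning strategy for I gives (2): let $\sigma(s)$ be the
compact set which it plays after II has played $s$.

Suppose that II has a winning strategy. We define $f(n)$ and increasing finite sets
$\Pi_n$ of positions which are consistent with this strategy, have I to move, and use
only indices $n_k<n$. Let $\Pi_0$ consist of the empty position. Fix $w\in\Pi_n$ and
$d\in\{0,\dots,n,\mathrm{pass}\}$. For $K\in\K_n$ let $t(K)$ be the answer of II to
the move $(n,K,d)$ made at $w$. The sets
\[
\{K'\in\K_n:[K']_{t(K)}=[K]_{t(K)}\},\qquad K\in\K_n,
\]
form an open cover of $\K_n$. Select finitely many $K$ giving a subcover. Do this for
all $w$ and $d$, let $\Pi_{n+1}$ consist of $\Pi_n$ and the positions resulting from
the selected moves, and let $f(n)$ be the largest of the answers to these moves.

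Suppose that $c=\psi(y)$ and $\sm(c,f)=\dom c=\{n_0<n_1<\cdots\}$. Then I can play as
follows, being at a position from $\Pi_{n_k}$ before round $k$. He lets $d_k$ be the
first unused digit of $y$ if it is at most $n_k$, and passes otherwise. He takes
$K'\in\K_{n_k}$ with $c(n_k)\subset[K']_{f(n_k)}$ and plays a selected $K_k$ whose
answer $t_k$ satisfies $[K']_{t_k}=[K_k]_{t_k}$. Since $t_k\leq f(n_k)$, we have
$c(n_k)\subset[K_k]_{t_k}$. Every digit of $y$ is eventually played, so I wins, which
is impossible. Thus (1) holds.
\end{proof}

For $c\in\mathsf C$ let $\bigcap c$ be the intersection of all the $c(n)$, and
$\limsup c$ the set of points lying in $c(n)$ for infinitely many $n$. An ideal on
$2^\w$ is \emph{$\w_2$-complete} if it is closed under unions of $\w_1$ sets, and
\emph{proper} if it does not contain $2^\w$.

\begin{lemma}\label{uniform}
Assume $(\star)$. Let $\I$ be a proper $\w_2$-complete ideal on $2^\w$, and let
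$\Lambda$ be one of the operations $\bigcap$, $\limsup$. Suppose that for every scheme
$\sigma$ there is $t$ with $\Lambda(\sigma*t)\in\I$. Then there is $F\subset\w^\w$ of
size at most $\w_1$ with the following property.

Whenever $T_0\subset\mathsf C$, $|T_0|\leq\w_1$, and
$\bigcup_{c\in T_0}\Lambda(c)=2^\w$, there are $c\in T_0$ and $f\in F$ such that
$\Lambda(c)\notin\I$ and
\begin{itemize}
\item $\sm(c,f)$ is finite, if $\Lambda=\bigcap$;
\item $\dom c\setminus\sm(c,f)$ is infinite, if $\Lambda=\limsup$.
\end{itemize}
\end{lemma}

\begin{proof}
Consider $\Gamma(B)$ for $B=\{\la c,x\ra:x\in\Lambda(c)\}$. There is an unavoidable
$\boldsymbol\Sigma^1_2$ set $A$ such that $\Lambda(c)\notin\I$ for all $c\in A$, since
otherwise II would win by always picking $c$ with $\Lambda(c)\in\I$. Write $A$ as the
union of analytic sets $A_\xi$, $\xi<\w_1$. Let $A'_\xi$ consist of the restrictions
of the members $c$ of $A_\xi$ to infinite subsets of $\dom c$ if $\Lambda=\bigcap$,
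and to cofinite subsets of $\dom c$ if $\Lambda=\limsup$. This set is analytic, and
still $\Lambda(c)\notin\I$ for all $c\in A'_\xi$. By our assumption on schemes,
alternative (2) of Lemma~\ref{game} fails for $A'_\xi$. Let $f_\xi$ witness
alternative (1), and put $F=\{f_\xi:\xi<\w_1\}$.

Given $T_0$, there are $\xi$ and $c\in T_0\cap A_\xi$. The restriction of $c$ to
$\sm(c,f_\xi)$ cannot be in $A'_\xi$, so $c$ and $f_\xi$ are as required.
\end{proof}

The following statement is modelled on the property $(\dagger)$ which was established
for the Laver model in \cite{RepZdo25}.

\begin{definition}
We denote by $(\ddagger)$ the following assertion. Whenever a function $g_K\in\w^\w$
is assigned to each sequence $K=\la K_n:n\in\w\ra$ of countable compact subsets of
$2^\w$, some $\w_1$ of the sets $\bigcap_n[K_n]_{g_K(n)}$ cover $2^\w$.
\end{definition}

Ultrafilters are always nonprincipal, and $f\leq_\U g$ means that
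$\{n:f(n)\leq g(n)\}\in\U$. We shall need a well-known fact.

\begin{lemma}\label{ubound}
If $\hot d>\w_1$ and an ultrafilter $\U$ on $\w$ has a base of size $\w_1$, then every
$F\subset\w^\w$ of size at most $\w_1$ is bounded with respect to $\leq_\U$.
\end{lemma}

\begin{proof}
We may assume that the members of $F$ are increasing. For $f\in F$ and $E$ in the base
let $f_E(n)=f(\min(E\setminus n))$. Take an increasing $g$ with $g\not\leq^*f_E$ for
all $f,E$. If $g\leq f$ on $E$, then $g\leq f_E$. So this never happens, and hence
$f\leq_\U g$ for all $f\in F$.
\end{proof}

The assumptions on $\IP$ in Theorem~\ref{main} are used only in the next proposition.
In its proof, the passage from a tree of finite sets to countable compact sets follows
\cite{RepZdo25}, and the treatment of $P$-points adapts Zapletal's observation
\cite{Zap09} that their preservation implies the weak Laver property.

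\begin{proposition}\label{conc}
Let $\IP$ be as in Theorem~\ref{main}. If $\hot d=\w_2$ in the $\IP$-model, then
$(\ddagger)$ holds there.
\end{proposition}

\begin{proof}
Let $\I$ be the $\w_2$-complete ideal generated by the sets
$\bigcap_n[K_n]_{g_K(n)}$, and suppose that it is proper. We shall apply
Lemma~\ref{uniform} with $\Lambda=\bigcap$, where $\K_n$ consists of the nonempty
subsets of $2^\w$ of size at most $n+1$.

Let $\sigma$ be a scheme. For strictly increasing finite sequences define
\[
\sigma'(\emptyset)=\sigma(\emptyset),\qquad
\sigma'(s^\frown i)=\sigma(s^\frown i)\cap[\sigma'(s)]_i.
\]
Let $K^s_n$ be the union of all $\sigma'(s')$ such that $s'\supset s$ is strictly
increasing and $|s'|\leq|s|+n$. Then
\[
K^s_{n+1}=\sigma'(s)\cup\bigcup_iK_n^{s^\frown i}\quad\text{and}\quad
K_n^{s^\frown i}\subset[\sigma'(s)]_i .
\]
By induction on $n$, all $K^s_n$ are therefore countable and compact. Put
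$K_n=K^\emptyset_n$, and take a strictly increasing $t\geq g_K$. If
$x\in\bigcap(\sigma*t)$, then $x\in[\sigma'(t\uhr k)]_{t(k)}$ for all $k$. Indeed, if
this is true for $k$, then any point of $\sigma(t\uhr(k+1))$ agreeing with $x$ up to
$t(k+1)$ lies in $[\sigma'(t\uhr k)]_{t(k)}$, and hence in $\sigma'(t\uhr(k+1))$. Thus
$\bigcap(\sigma*t)\subset\bigcap_n[K_n]_{g_K(n)}\in\I$.

Let $F$ be given by Lemma~\ref{uniform}. For $g\in\w^\w$, a \emph{$g$-slalom} is a
function $S$ on an infinite subset of $\w$ such that $S(n)$ is a set of at most $n+1$
binary sequences of length $g(n)$. It \emph{catches} $x$ if $x\uhr g(n)\in S(n)$ for
all $n\in\dom S$. Put $c_S(n)=\{x:x\uhr g(n)\in S(n)\}$. Then $\bigcap c_S$ is the set
of points caught by $S$, and $\sm(c_S,f)$ contains every $n\in\dom S$ with
$f(n)\leq g(n)$. To reach a contradiction it is thus enough to find $g$ and $\w_1$
many $g$-slaloms which together catch all points, such that
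$\{n\in\dom S:f(n)\leq g(n)\}$ is infinite for each of these $S$ and each $f\in F$.

Suppose that $\IP$ has the Laver property. Take $g$ with $g\not\leq^*f$ for all
$f\in F$, and $\alpha<\w_2$ with $g\in V[G_\alpha]$. The Laver property is preserved
by countable support iterations \cite[Section~6.3]{BarJud95}. So the $g$-slaloms with
domain $\w$ which lie in $V[G_\alpha]$ are as required.

Now suppose that $\IP$ preserves $P$-points. By \cite[Section~4]{BlaShe87}, each
$P$-point of an intermediate model generates a $P$-point in all later models,
including the final one. Let $\U$ be generated by a $P$-point of $V$. By
Lemma~\ref{ubound} there is $g$ with $f\leq_\U g$ for all $f\in F$. It suffices to
catch all points by $\w_1$ many $g$-slaloms with domains in $\U$.

Work in some $V[G_\alpha]$, $\alpha<\w_2$, containing $g$. Let $\Omega_n$ be the
family of all sets of binary sequences of length $g(n)$, and let $\Omega$ be the
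disjoint sum of the $\Omega_n$. For $W\subset\Omega$ put
$\rho_n(W)=2^n|W\cap\Omega_n|/|\Omega_n|$, and call $W$ \emph{big} if
$\lim_\U\rho_n(W)=\infty$. The set $\Omega$ is big, finite changes do not affect
bigness, and if a big set is split into two parts, then one of them is big.

Moreover, big sets $W_0\supset W_1\supset\cdots$ have a big pseudointersection. To see
this, take $E\in\U$ almost contained in each of the sets $\{n:\rho_n(W_k)\geq k\}$.
Let $k(n)$ be the largest $k\leq n$ with $\rho_n(W_k)\geq k$. Then $k(n)\to\infty$
along $E$, and $\bigcup_{n\in E}(W_{k(n)}\cap\Omega_n)$ is as required. Using CH we can
therefore construct a $P$-point $\W$ on $\Omega$ consisting of big sets.

For $W\in\W$ and $n$ in $\{n:\rho_n(W)\geq1\}\in\U$, let $S^0_W(n)$ be the set of
sequences of length $g(n)$ which belong to all members of $W\cap\Omega_n$, and
$S^1_W(n)$ the set of those which belong to none. Since
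$1\leq\rho_n(W)\leq2^{n-|S^i_W(n)|}$, both $S^0_W$ and $S^1_W$ are $g$-slaloms. Let
$x\in2^\w\cap V[G]$. As $\W$ generates an ultrafilter in $V[G]$, some $W\in\W$ is
either contained in or disjoint from $\bigcup_n\{a\in\Omega_n:x\uhr g(n)\in a\}$. Then
$S^0_W$ or $S^1_W$ catches $x$.
\end{proof}

By \cite[Theorem~5.7]{COC2}, a set $X\subset2^\w$ is Hurewicz iff every
$\sigma$-compact set disjoint from $X$ is disjoint from a $\sigma$-compact superset of
$X$. The next lemma is a substitute for this in the case of Menger spaces. Under
$\hot u<\hot g$ conclusions of this kind go back to \cite{Zdo05}.

\begin{lemma}\label{menger}
Assume $(\star)$ and $\hot u=\w_1<\hot d$. If $X\subset2^\w$ is Menger and
$L\subset2^\w\setminus X$ is $\sigma$-compact, then $X$ is covered by $\w_1$ compact
sets disjoint from $L$.
\end{lemma}

\begin{proof}
We may assume that $L$ is the union of an increasing sequence of nonempty compact sets
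$L_n$. Let $\I$ be the $\w_2$-complete ideal generated by $2^\w\setminus X$ and the
compact sets disjoint from $L$, and suppose that it is proper. Put $\K_n=\{L_n\}$.

A scheme $\sigma$ defines a strategy for the first player in the Menger game on $X$:
after the second player has chosen the indices $s$, he plays the increasing open cover
$\{X\setminus[\sigma(s)]_i:i\in\w\}$. By Hurewicz's theorem (see
\cite[Theorem~13]{Sch96}), the first player has no winning strategy in this game on a
Menger space. Hence $X\cap\bigcap(\sigma*t)=\emptyset$ for some $t$, and
Lemma~\ref{uniform} applies with $\Lambda=\bigcap$. Let $F$ be the resulting family.

Take an ultrafilter $\U$ with a base of size $\w_1$, and $g$ with $f\leq_\U g$ for all
$f\in F$. For $E$ in the base put
\[
c_E=\la[L_n]_{g(n)}:n\in E\ra,\qquad c'_E=\la2^\w\setminus[L_n]_{g(n)}:n\in E\ra.
\]
Since $\U$ is an ultrafilter, the sets $\bigcap c_E$ and $\bigcap c'_E$ cover $2^\w$.
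However, $\sm(c_E,f)\in\U$ for all $f\in F$, and $\bigcap c'_E\in\I$. This contradicts
the choice of $F$.
\end{proof}

For a sequence $L=\la L_n:n\in\w\ra$ of compact subsets of $2^\w$, $g\in\w^\w$, and
$z\in2^\w$, let
\[
\far(z,L,g)=\{n\in\w:z\notin[L_n]_{g(n)}\}.
\]
A set $A\subset2^\w$ is Hurewicz (resp.\ Menger) iff for every sequence $L$ of compact
sets disjoint from $A$ there is $g$ such that $\far(z,L,g)$ is cofinite (resp.\
infinite) for all $z\in A$. To see this, pass between $L_n$ and the open covers whose
union is its complement, and note that $2^\w\setminus[L_n]_{g(n)}$ is compact. Below
we identify $2^\w\times2^\w$ with $2^\w$.

\begin{proposition}\label{positive}
Assume $(\ddagger)$, and let $X,Y\subset2^\w$.
\begin{enumerate}
\item If $X$ and $Y$ are Hurewicz, then $X\times Y$ is Hurewicz if $\hot b>\w_1$, and
Menger if $\hot d>\w_1$.
\item If $X$ is Hurewicz, $Y$ is Menger, and $\hot b>\w_1$, then $X\times Y$ is Menger.
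\item If $X$ and $Y$ are Menger, $(\star)$ holds, and $\hot u=\w_1<\hot d$, then
$X\times Y$ is Menger.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\mathcal S$ be the family of cofinite sets in case (1), the family of infinite
sets in case (2), and an ultrafilter with a base of size $\w_1$ in case (3).

First let $L'$ be a sequence of \emph{countable} compact sets disjoint from
$X\times Y$. We claim that there is $g'$ with $\far(z,L',g')\in\mathcal S$ for all
$z\in X\times Y$. Let $Q_0$ consist of those first coordinates of points of
$\bigcup_nL'_n$ which are not in $X$, and $Q_1$ of those second coordinates which are
not in $Y$. If $X'\supset X$ misses $Q_0$ and $Y'\supset Y$ misses $Q_1$, then
$X'\times Y'$ misses all the $L'_n$. In cases (1) and (2) we can take $X'$
$\sigma$-compact and $Y'=Y$. Then $X'\times Y'$ is Hurewicz, resp.\ Menger, and the
claim follows. In case (3), Lemma~\ref{menger} lets us take for $X'$ and $Y'$ unions of
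$\w_1$ compact sets. For each compact $C$ missing all the $L'_n$ there is $f$ with
$\far(z,L',f)=\w$ for all $z\in C$, and so the claim follows from Lemma~\ref{ubound}.

Now let $L$ be any sequence of compact sets disjoint from $X\times Y$. Given a sequence
$K$ of countable compact sets, apply the claim to $L'_n=K_n\cap L_n$. By compactness
there is $g_K$ such that
\[
[K_n]_{g_K(n)}\cap[L_n]_{g_K(n)}\subset[L'_n]_{g'(n)}\quad\text{for all }n.
\]
If $z\in(X\times Y)\cap\bigcap_n[K_n]_{g_K(n)}$, then $\far(z,L,g_K)$ contains
$\far(z,L',g')$ and hence is in $\mathcal S$. So $(\ddagger)$ gives a family $F$ of at
most $\w_1$ functions such that each $z\in X\times Y$ has $\far(z,L,f)\in\mathcal S$
for some $f\in F$.

Note that $\far(z,L,g)\supset\far(z,L,f)\cap\{n:f(n)\leq g(n)\}$ for every $g$. If
$\hot b>\w_1$, an upper bound $g$ of $F$ with respect to $\leq^*$ proves (2) and the
first half of (1). For the second half of (1) take $g$ with $g\not\leq^*f$ for all
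$f\in F$. For (3) take the bound provided by Lemma~\ref{ubound}.
\end{proof}

The negative assertions of Theorem~\ref{main}(1) and (2) also follow from $(\star)$.
We identify $2^\w$ with $\mathcal P(\w)$, write $+$ for the symmetric difference, and
denote by $\Fin$ the subgroup of finite sets.

\begin{proposition}\label{negative}
Assume $(\star)$. If $\hot b=\w_1$, then there are Hurewicz sets $X,Y\subset2^\w$ such
that $X\times Y$ is not Hurewicz. If $\hot d=\w_1$, they can be chosen so that
$X\times Y$ is not Menger.
\end{proposition}

\begin{proof}
Fix an unbounded family $\{b_\delta:\delta<\w_1\}$ of strictly increasing functions,
which is dominating if $\hot d=\w_1$, and let $\A$ be the family of their ranges. For an
infinite $A\subset\w$ and $a\in A$ let $a^+$ be the next element of $A$. Put
\begin{align*}
\mu_A(x)&=\sup_{a\in A}|x\cap[a,a^+)|/(a+1),\\
I(A)&=\{x\subset\w:\textstyle\lim_m\mu_A(x\setminus m)=0\},\\
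F(A)&=\{x\subset\w:|x\cap[a,a^+)|\leq a\text{ for almost all }a\in A\}.
\end{align*}
Then $\mu_A$ is monotone and countably subadditive, $I(A)$ is an ideal, $F(A)$ is
$\sigma$-compact, and $\Fin\subset I(A)\subset F(A)$. Call a sequence
$\la z_\beta,A_\beta:\beta<\gamma\ra$ \emph{coherent} if $A_\beta\in\A$ for all $\beta$
and $z_\beta+z_{\beta'}\in I(A_\beta)\setminus\Fin$ whenever $\beta<\beta'<\gamma$.

We first check that every coherent sequence of countable length $\gamma>0$ can be
continued. There is $z$ with $z+z_\beta\in I(A_\beta)$ for all $\beta<\gamma$. If
$\gamma=\beta+1$, take $z=z_\beta$. If $\gamma$ is a limit, write
$\gamma=\{\gamma_i:i\in\w\}$, take $\beta_0<\beta_1<\cdots$ cofinal in $\gamma$, and put
$u_k=z_{\beta_k}+z_{\beta_{k+1}}$. Then $u_k\in I(A_\beta)$ for all $\beta\leq\beta_k$.
Choose $m_k\geq k$ such that $\mu_{A_{\gamma_i}}(u_k\setminus m_k)\leq2^{-k}$ whenever
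$i\leq k$ and $\gamma_i\leq\beta_k$, and let
\[
z=z_{\beta_0}+\sum_k(u_k\setminus m_k).
\]
If $\beta=\gamma_i$, $k\geq i$, and $\beta_k\geq\beta$, then $z+z_{\beta_k}$ is almost
contained in $\bigcup_{l\geq k}(u_l\setminus m_l)\in I(A_\beta)$. Hence
$z+z_\beta\in I(A_\beta)$.

Next, choose an infinite $D$ which, for each $\beta<\gamma$, meets almost every interval
$[a,a^+)$ of $A_\beta$ in at most one point. Then $D\in I(A_\beta)$ for all
$\beta<\gamma$. So we can take $z_\gamma=z+d$ for any $d\subset D$ outside certain
countably many cosets of $\Fin$. In particular, for $\gamma=\beta+1$ the increasing
enumeration of $z_\beta+z_\gamma$ can be made to exceed any given function.

Let $Z$ be the Polish space of increasing sequences $L=\la L_n:n\in\w\ra$ of compact
subsets of $2^\w$. Let $B(z,A)$ be the set of $L\in Z$ such that $\bigcup_nL_n$ either
meets $z+\Fin$ or is disjoint from $z+F(A)$. This relation between $z$, $A$, and $L$ is
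Borel. We claim that
\begin{equation}\label{cov}
Z=\bigcup_{A\in\A}B(z,A)\quad\text{for every }z.
\end{equation}
Indeed, suppose that $\bigcup_nL_n$ misses $z+\Fin$. By compactness, for every $a$ there
is $f(a)>a$ such that $z+x\notin L_a$ whenever $|x\cap[a,f(a))|\leq a$. Since the
$b_\delta$ are unbounded, some $A\in\A$ has infinitely many elements $a$ with
$a^+\geq f(a)$. For $x\in F(A)$ we then have $z+x\notin L_a$ for infinitely many $a$,
and hence for all $a$.

Consider the game $\Gamma(B)$ with sections
$B_{\la z,A,z',A'\ra}=B(z,A)\cap B(z',A')$, and the following strategy for II. Before
round $\delta$ she has built a coherent sequence of length $2\delta$. She fixes a
continuation $z=z_{2\delta}$. For each $A\in\A$ she fixes $z'(A)$ which can serve as
$z_{2\delta+1}$ if $A_{2\delta}=A$, and such that the enumeration of $z+z'(A)$ exceeds
$b_\delta$. By (\ref{cov}), the quadruples $\la z,A,z'(A),A'\ra$ with $A,A'\in\A$ form
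a cover. She picks one of them from the set played by I, and appends it to her sequence
as $\la z_{2\delta},A_{2\delta},z_{2\delta+1},A_{2\delta+1}\ra$.

By $(\star)$ she loses some run in which she follows this strategy. For this run put
\[
X=\bigcup_{\delta<\w_1}(z_{2\delta}+\Fin),\qquad
Y=\bigcup_{\delta<\w_1}(z_{2\delta+1}+\Fin).
\]
Let $L\in Z$ be such that $\bigcup_nL_n$ misses $X$. There is $\delta$ with
$L\in B(z_{2\delta},A_{2\delta})$, so $\bigcup_nL_n$ misses the $\sigma$-compact set
$z_{2\delta}+F(A_{2\delta})$. By coherence this set contains all but countably many
points of $X$. Therefore $X$ is Hurewicz, and the same argument applies to $Y$. Finally,
$x+y$ is infinite for all $x\in X$ and $y\in Y$. Its increasing enumeration depends
continuously on $\la x,y\ra$, and the resulting image of $X\times Y$ in $\w^\w$ is
unbounded, resp.\ dominating. So $X\times Y$ is not Hurewicz, resp.\ not Menger, by
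\cite[Theorems~4.3 and~4.4]{COC2}.
\end{proof}

\noindent\textit{Proof of Theorem~\ref{main}.}
In the $\IP$-model we have $\hot c\leq\w_2$, and $(\star)$ holds by
Proposition~\ref{key}. The ``only if'' parts of (1) and (2) are given by
Proposition~\ref{negative}, and that of (3) by \cite[Theorem~2.1]{SzeTsaZdo21}. These
use only the tameness of $\IP$.

Each of the three cardinal conditions implies $\hot d=\w_2$, and hence $(\ddagger)$ by
Proposition~\ref{conc}. Moreover, $\hot r<\hot d$ implies $\hot u=\w_1$ by Aubrey's
inequality $\hot r\geq\min\{\hot u,\hot d\}$ \cite{Aub04}. So
Proposition~\ref{positive} yields all positive assertions for subspaces of $2^\w$.

The passage to other spaces is as in \cite{RepZdo17,Zdo05}. Let $X\times Y$ be
Lindel\"of, which is automatic for metrizable Menger spaces. Given a sequence of open
covers of $X\times Y$, refine the $n$th one to a family $\{U_i\times V_i:i\in I_n\}$ of
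open rectangles, where the $I_n$ form a partition of $\w$. The map sending $x\in X$ to
$\{a\subset\w:a\supset\{i:x\in U_i\}\}$ is compact-valued and upper semicontinuous.
Hence the union $X'\subset\mathcal P(\w)$ of its values is Hurewicz (resp.\ Menger) if
$X$ is. Define $Y'$ in the same way. For each $n$ the open sets
$\{\la a,b\ra:i\in a\cap b\}$, $i\in I_n$, cover $X'\times Y'$. Any finite sets of
indices witnessing the Hurewicz or Menger property for these covers witness it for the
covers of $X\times Y$ by rectangles as well. \hfill$\Box$

\section{Proof of Theorem~\ref{main2}}

For $h:\w\to\w\setminus\{0\}$, call a family of functions \emph{$h$-matching} if each
$x\in\prod_nh(n)$ agrees infinitely often with one of its members. The first lemma
extends \cite[Lemma~2.2]{RepZdo17}.

\begin{lemma}\label{weak}
Assume $(\star)$ and $\hot b>\w_1$, and suppose that for every $h$ there is an
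$h$-matching family of size at most $\w_1$. Then every Hurewicz $X\subset2^\w$ is
weakly concentrated.
\end{lemma}

\begin{proof}
Let $R$ be an assignment of $G_\delta$-sets as in the definition of weak concentration.
Let $\I$ be the $\w_2$-complete ideal generated by $2^\w\setminus X$ and the sets
$R(Q)$, and suppose that it is proper. Every countable $Q\subset2^\w$ is contained in a
$G_\delta$-set from $\I$. Indeed, $Q\cap X$ is contained in a value of $R$, and
$Q\setminus X$ is contained in a $G_\delta$-set disjoint from $X$ because $X$ is
Hurewicz.

Let each $\K_n$ consist of all singletons. Given a scheme $\sigma$, choose decreasing
open sets $O_k$ containing all its values, with $\bigcap_kO_k\in\I$. Define $t$
recursively so that $[\sigma(t\uhr k)]_{t(k)}\subset O_k$. Then
$\limsup(\sigma*t)\in\I$. So Lemma~\ref{uniform} applies with $\Lambda=\limsup$ and
gives a family $F$. Let $g$ be an upper bound of $F$ with respect to $\leq^*$.

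By the assumption for $h(n)=2^{g(n)}$, there are $\w_1$ many sequences of the form
$c=\la[\{q_n\}]_{g(n)}:n\in\w\ra$ such that the sets $\limsup c$ cover $2^\w$. For each
of them and each $f\in F$ the set $\sm(c,f)$ is cofinite, a contradiction.
\end{proof}

For the converse we need an ideal which behaves like the null ideal does in the
construction of Sierpi\'nski sets. Ours is a variant of Yorioka's ideals \cite{Yor02}.
The main point is its last property.

\begin{lemma}\label{ideal}
Suppose that for some $h$ there is no $h$-matching family of size at most $\w_1$. Then
there is a proper translation invariant $\sigma$-ideal $\J$ on $2^\w$ which contains
all singletons, has a base of $G_\delta$-sets, and is such that no compact $K\notin\J$
is covered by $\w_1$ members of $\J$.
\end{lemma}

\begin{proof}
Partition $\w$ into sets $J_n$ of size $n$, and let $H_n=\prod_{i\in J_n}h(i)$. We
first observe the following.
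\begin{quote}
Given $\w_1$ many sequences $S$ with $S(n)\subset H_n$ and $|S(n)|\leq n$, there is
$r\in\prod_nH_n$ such that for each of them $r(n)\notin S(n)$ for almost all $n$.
\end{quote}
Indeed, for each $S$ choose $y_S\in\prod_ih(i)$ which, for every $n$, agrees with each
member of $S(n)$ at some point of $J_n$. Take $x\in\prod_ih(i)$ eventually different
from all the $y_S$, and put $r(n)=x\uhr J_n$.

We recursively define finite Boolean groups $Z_k$ and numbers $w_j(k)$, $j\in\w$. Let
$p_k=\prod_{i<k}|Z_i|$. Put $w_j(k)=1$ for $j\geq k$, and for $j=k-1,\dots,0$ put
\[
n_j(k)=p_kw_{j+1}(k),\qquad w_j(k)=n_j(k)+|H_{n_j(k)}|.
\]
Choose $Z_k$ with $|Z_k|>w_0(k)$. Then $p_k\geq k+1$, and for $k>j$ we have
$n_j(k+1)\geq p_{k+1}>w_0(k)\geq n_j(k)$. We identify the topological group $2^\w$ with
$\prod_kZ_k$.

A \emph{$j$-predictor} is a function $\pi$ which assigns to each
$s\in\prod_{i<k}Z_i$, $k\in\w$, a set $\pi(s)\subset Z_k$ of size at most $w_j(k)$. Let
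$\Hit(\pi)$ be the $G_\delta$-set of all $x$ with $x(k)\in\pi(x\uhr k)$ for infinitely
many $k$. Put $A\in\J$ iff for every $j$ there is a $j$-predictor $\pi$ with
$A\subset\Hit(\pi)$. Clearly $\J$ is translation invariant, contains all singletons,
and has a base of $G_\delta$-sets. It is proper because $|Z_k|>w_0(k)$. If $\pi_i$,
$i\in\w$, are $(j+1)$-predictors, put $\pi(s)=\bigcup_{i\leq|s|}\pi_i(s)$ for $|s|>j$,
and $\pi(s)=\emptyset$ otherwise. This is a $j$-predictor, and $\Hit(\pi)$ contains all
the $\Hit(\pi_i)$. Hence $\J$ is a $\sigma$-ideal.

Let $K\notin\J$ be compact, and fix $j$ such that $K\not\subset\Hit(\pi)$ for all
$j$-predictors $\pi$. Let $T_0$ be the tree of initial segments of points of $K$, and
let $T_{i+1}$ consist of those $s\in T_0$ which have more than $w_j(|s|)$ immediate
successors in $T_i$. These sets decrease. Their intersection $T^*$ is nonempty.
Otherwise, let $\operatorname{rk}(s)$ be the largest $i$ with $s\in T_i$, and put
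$\pi(s)=\{v:s^\frown v\in T_{\operatorname{rk}(s)}\}$ for $s\in T_0$. This defines a
$j$-predictor. Along a point of $K$ the rank drops whenever the prediction fails, so
$K\subset\Hit(\pi)$, contrary to the choice of $j$.

As the $Z_k$ are finite, each $s\in T^*$ has more than $w_j(|s|)$ immediate successors
in $T^*$. For $s\in T^*$ of length $k>j$ fix an injection
$e_s:H_{n_j(k)}\to\{v:s^\frown v\in T^*\}$. Now let $\w_1$ members of $\J$ be given, and
cover each of them by $\Hit(\pi)$ for a $(j+1)$-predictor $\pi$. For $k>j$ put
\[
S_\pi(n_j(k))=\bigcup\{e_s^{-1}[\pi(s)]:s\in T^*,\ |s|=k\},
\]
and let $S_\pi(n)=\emptyset$ for all other $n$. Then $|S_\pi(n)|\leq n$ for all $n$.
Take $r$ as in the first paragraph. Starting from a node of $T^*$ of length greater than
$j$, define $x$ by $x(k)=e_{x\uhr k}(r(n_j(k)))$. Then $x\in K$, and $x$ lies in none of
the sets $\Hit(\pi)$.
\end{proof}

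With this ideal we can follow the pattern of \cite[Theorem~2.12]{COC2}.

\begin{proposition}\label{luzin}
Suppose that $\hot b=\hot c=\w_2$ and that for some $h$ there is no $h$-matching family
of size at most $\w_1$. Then there are Hurewicz $\lambda'$-sets $X,Y\subset2^\w$ of size
$\w_2$ such that $X\times Y$ is not Menger.
\end{proposition}

\begin{proof}
Let $\J$ be given by Lemma~\ref{ideal}. Enumerate $2^\w\setminus\Fin$ as
$\{d_\alpha:\alpha<\w_2\}$ and the $\sigma$-compact subsets of $2^\w$ as
$\{L_\alpha:\alpha<\w_2\}$. If $L_\alpha\in\J$, let $O_\alpha\in\J$ be a $G_\delta$-set
containing $L_\alpha$. Otherwise let $O_\alpha=\emptyset$.

At stage $\alpha$ choose $x_\alpha$ and $y_\alpha=x_\alpha+d_\alpha$, and, if
$L_\alpha\notin\J$, also $x'_\alpha,y'_\alpha\in L_\alpha$. We require these points to
lie outside $\bigcup_{\beta\leq\alpha}O_\beta$, and in cosets of $\Fin$ which are
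distinct from each other and from those used earlier. Each choice has to avoid at most
$\w_1$ members of $\J$ inside a compact set which is not in $\J$, so it can be made. Let
$X$ consist of all the $x_\alpha,x'_\alpha$, and $Y$ of all the $y_\alpha,y'_\alpha$.
Then $X+Y=2^\w\setminus\Fin$. This is a copy of $\w^\w$ and a continuous image of
$X\times Y$, so $X\times Y$ is not Menger.

Each set $X\cap O_\alpha$ has size at most $\w_1<\hot b$. Recall that a set of reals of
size less than $\hot b$ is Hurewicz, and that all of its countable subsets are relative
$G_\delta$-sets. If $L_\alpha$ is disjoint from $X$, then $L_\alpha\in\J$, and so
$L_\alpha\subset O_\alpha$. Take a $\sigma$-compact superset of $X\cap O_\alpha$
disjoint from $L_\alpha$. Its union with $2^\w\setminus O_\alpha$ is a $\sigma$-compact
superset of $X$ disjoint from $L_\alpha$. Thus $X$ is Hurewicz. If $L_\alpha$ is
countable, then again $L_\alpha\subset O_\alpha$, and $L_\alpha$ is a relative
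$G_\delta$-subset of $(X\cup L_\alpha)\cap O_\alpha$, hence of $X\cup L_\alpha$. Thus
$X$ is a $\lambda'$-set. The same arguments apply to $Y$.
\end{proof}

\noindent\textit{Proof of Theorem~\ref{main2}.}
By Proposition~\ref{key} we have $(\star)$. If $\hot b=\hot d=\w_1$, then all four
statements fail. For (1) this is Proposition~\ref{negative}. For (2), there is a
$\lambda'$-set of size $\w_1$ in ZFC, see \cite[Section~5]{Mil84}. For (3), no countable
family is $h$-matching for $h(n)=n+2$. Statement (4) fails trivially.

Let $\hot b=\w_2$. Then (3) implies (4) by Lemma~\ref{weak}. By
\cite[Proposition~2.4]{RepZdo17}, if $\hot b>\w_1$, then the product of a weakly
concentrated subspace and a Hurewicz subspace of $2^\w$ is Menger. Together with the
last paragraph of the proof of Theorem~\ref{main}, this shows that (4) implies (1).

To see that (4) implies (2), let $X$ be a $\lambda'$-set. For each countable
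$Q\subset2^\w$ choose a $G_\delta$-set $R(Q)$ with $R(Q)\cap(X\cup Q)=Q$. By (4) the
space $2^\w$ is weakly concentrated, so $\w_1$ of these sets cover it, and hence
$|X|\leq\w_1$. Finally, if (3) fails, then both (1) and (2) fail by
Proposition~\ref{luzin}. \hfill$\Box$

\end{document}
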